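\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reff}{R_{\rm eff}}
\newcommand{\seff}{\sigma_{\rm eff}}

\title{Resonant Higgs Production at the Muon Collider\\ beyond the Beam Energy Spread Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many Higgs bosons a muon collider can produce on resonance from given beams. With the standard optics, including monochromatization by dispersion, the attainable rate is limited by a multiple of $1/R$, where $R$ is the energy spread of the delivered beams. We give a scheme in which the rate falls only as $R^{-2/3}$ and the line shape remains resolved, and we prove that no optics, linear or not, improves this power. The largest luminosity per muon pair and per unit $\ln\hat s$ lies between $0.0202/(\eps_1\eps_2)$ and $0.0375/(\eps_1\eps_2)$, where $\eps_{1,2}^3$ are the six-dimensional emittances. For the beams planned for a multi-TeV collider the gain over the standard optics is a factor 6.7 at equal resolution. If only one beam is cooled further the rate keeps growing, whereas in the standard scheme it saturates. The results are analytic and assume paraxial beams, ideal optical elements and no beam-beam forces.
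\end{abstract}

\tableofcontents

\section{Introduction}

A muon collider tuned to the Higgs mass forms the Higgs boson as an $s$-channel resonance and can measure its width directly~\cite{Barger}. Since $\Gamma_h/m_h\simeq3\times10^{-5}$, the rate is strongly reduced by the Beam Energy Spread (BES) and by Initial State Radiation (ISR)~\cite{Greco,Jadach,GHL}. These effects have been reviewed by Franceschini and Greco~\cite{FG}. The peak cross section of 71~pb becomes 22~pb for a relative spread $R=0.003\%$ and 10~pb for $R=0.01\%$, and almost disappears for $R=0.1\%$. Their conclusion is that a resonant Higgs factory needs beams whose spread is comparable to $\Gamma_h$. The later study of Ref.~\cite{dBGL}, on which current projections rest~\cite{Dudko}, adopts the same requirement.

The energy spread, however, is not an invariant property of a beam. It can be reduced by lengthening the bunch, or hidden by a monochromatization scheme~\cite{Renieri,Telnov}, in both cases at a cost in luminosity. One should therefore ask what is the largest resonant rate that \emph{any} manipulation can extract from the beams that the muon source delivers.

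In this paper we answer this question up to a factor smaller than two in the relevant luminosity. Let $S(w)$ be the luminosity per muon pair and per bunch crossing, differential in $w=\ln(\hat s/s)$. For Gaussian bunches of six-dimensional emittances $\eps_1^3$ and $\eps_2^3$ we show that
\begin{equation}
\frac{0.0202}{\eps_1\eps_2}\;\le\;\sup_{\rm optics}\,\sup_w S(w)\;\le\;\frac{0.0375}{\eps_1\eps_2}\,.
\label{main}
\end{equation}
The lower value is reached by an explicit scheme whose energy resolution can be chosen freely. The upper value holds for every map that obeys Liouville's theorem.

This improves on the standard scheme in two ways. First, at fixed transverse emittance and delivered bunch length, the rate falls as $R^{-2/3}$ instead of $R^{-1}$. Second, the rate is set by the product $\eps_1\eps_2$, while in the standard scheme it is limited by the hotter beam alone, however the emittance is shared among the planes.

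Several ingredients come from earlier work. Sharing the six-dimensional emittance freely among the planes is a customary assumption in muon collider parameter studies~\cite{Palmer,King}, and for equal beams it already gives a power $2/3$ in the total luminosity at fixed aperture. The travelling focus is due to Balakin~\cite{Balakin}, and its use for a long bunch meeting a short one to Brinkmann and Dohlus~\cite{BD}. Emma and Stupakov~\cite{ES} showed that such a focus is tied to a correlation between energy and amplitude. Second-order angular terms in the collision energy were considered by Telnov~\cite{Telnov}. Our proof of the upper limit adapts the method of Drury and Christ for the $k$-plane transform~\cite{Drury,Christ}; see Ref.~\cite{Gressman} for general estimates on related operators. What is new here, to our knowledge, is the limit valid for all optics, the scheme that nearly saturates it for both equal and unequal beams, and the exact collision energy spectrum of that scheme.

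In section~\ref{standard} we formulate resonant production for beams of finite emittance and derive the limits of the standard scheme. In section~\ref{reshaped} we construct the new scheme, prove eq.~(\ref{main}) and give numerical results. Section~\ref{conclusions} contains our conclusions.

\section{Higgs factory with standard beams\label{standard}}

\subsection{Resonant production at finite emittance}

We set $\sqrt s=m_h=125$~GeV. A muon is labelled by its transverse position $x$ and slope $\theta=p_\perp/E$, both two-vectors, in the plane of the Interaction Point (IP), by the distance $z$ by which it leads the centre of its bunch, and by its relative energy deviation $\delta$. The pairs $(x,\theta)$ and $(z,\delta)$ are canonical. The source delivers round Gaussian bunches with
\begin{equation}
\eps_\perp=\sigma_x\sigma_\theta\,,\qquad \eps_L=\sigma_z\sigma_\delta\,,\qquad \eps=(\eps_\perp^2\eps_L)^{1/3}\,,
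\end{equation}
where transverse rms values refer to one plane and $\sigma_\delta=R$. Normalized emittances, marked by a subscript $N$, are larger by the factor $\gamma=m_h/2m_\mu=591.5$.

Throughout the paper the beams are unpolarized, the muons move on straight lines in the luminous region, and we keep the leading order in $\delta$ and $\theta^2$. Two muons then pass each other at a distance $\zeta=(z_1-z_2)/2$ from the IP. Their transverse separation and their value of $\ln(\hat s/s)$ are
\begin{equation}
r_{12}=x_1-x_2+\zeta\,(\theta_1+\theta_2)\,,\qquad
w_{12}=\delta_1+\delta_2-\tfrac14|\theta_1+\theta_2|^2\,.
\label{kin}
\end{equation}
The last term follows from $\hat s=2E_1E_2(1+\cos|\theta_1+\theta_2|)$. It is absent from the line shapes of Refs.~\cite{GHL,FG}, but for angles of a few mrad it is comparable to $\Gamma_h/m_h$.

For phase-space densities $f_{1,2}$ normalized to one we have
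\begin{equation}
S(w)=\int f_1f_2\;\delta_{\rm D}^{2}(r_{12})\,\delta_{\rm D}(w-w_{12})\,,\qquad \ell=\int dw\,S(w)\,,
\label{S}
\end{equation}
where $\delta_{\rm D}$ is the Dirac distribution. A crossing of $N_1$ and $N_2$ muons gives a luminosity $N_1N_2\ell$ and a number of Higgs bosons
\begin{equation}
N_h=N_1N_2\int dw\,S(w)\,\sigma(w)\equiv N_1N_2\,\ell\,\seff\,.
\label{Nh}
\end{equation}

Here $\sigma(w)$ is the Breit-Wigner cross section convoluted with ISR. The former is proportional to ${\rm Re}\,(\rho-iw)^{-1}$, with $\rho=\Gamma_h/m_h$ and $\Gamma_h=4.07$~MeV. Near the peak ISR lowers $w$ by an amount $u>0$ with weight proportional to $u^{\kappa-1}$, where $\kappa=(2\alpha/\pi)[\ln(s/m_\mu^2)-1]=0.061$~\cite{GHL}. The convolution is proportional to the real part of
\[
i^{-\kappa}\,\Gamma(1-\kappa)(\rho-iw)^{\kappa-1}=i^{-\kappa}\int_0^\infty dk\,k^{-\kappa}e^{-\rho k+ikw}\,.
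\]
Therefore, whenever $\widetilde S(k)=\int dw\,e^{ikw}S(w)$ is real,
\begin{equation}
\seff=\sigma(0)\,\frac{\rho^{1-\kappa}}{\Gamma(1-\kappa)}\int_0^\infty dk\,k^{-\kappa}e^{-\rho k}\,\frac{\widetilde S(k)}{\ell}\,.
\label{seff}
\end{equation}

The usual Gaussian BES is the case $\widetilde S/\ell=e^{-R^2k^2}$. With $\sigma(0)=37$~pb from Ref.~\cite{GHL}, eq.~(\ref{seff}) gives 22, 19, 10 and 1.3~pb for $R=0.003\%$, $0.004\%$, $0.01\%$ and $0.1\%$. The first and third values reproduce those of Refs.~\cite{GHL,FG}. The weight in eq.~(\ref{seff}) is positive, so any spectrum with $\widetilde S/\ell\ge e^{-R^2k^2}$ has at least the cross section of a Gaussian BES equal to $R$.

\subsection{Limits of the standard scheme}

By the standard scheme we mean round Gaussian beams with a fixed waist at the IP. The values of $\beta^*=\sigma_x/\sigma_\theta$ and $\sigma_z$ are arbitrary for each beam, at given $\eps_\perp$ and $\eps_L$. We allow dispersions $D_i$, which add $D_1\delta_1-D_2\delta_2$ to $r_{12}$ and include the monochromatization of Ref.~\cite{Renieri}. We also allow a small crossing angle, which gives a non-zero mean to $\phi=\theta_1+\theta_2$.

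We write $\Sigma_x^2=\sigma_{x1}^2+\sigma_{x2}^2$, and similarly for the other variables, and set $\bar\eps_\perp=\eps_{\perp1}+\eps_{\perp2}$ and $\bar\eps_L=\eps_{L1}+\eps_{L2}$. The Cauchy-Schwarz inequality gives $\Sigma_x\Sigma_\theta\ge\bar\eps_\perp$ and $\Sigma_z\Sigma_\delta\ge\bar\eps_L$. Every such machine satisfies
\begin{equation}
S_{\rm std}(w)\le\min\left\{\frac{1}{2\pi\,\bar\eps_\perp\bar\eps_L}\,,\;\frac{1}{\pi\,\bar\eps_\perp^{\,2}}\right\}.
\label{std}
\end{equation}

To obtain the first limit, fix $\phi$ and the combination of $\delta_1$ and $\delta_2$ that is independent of their sum. The condition $w_{12}=w$ then fixes the sum, whose density is at most $1/(\sqrt{2\pi}\Sigma_\delta)$. The dispersive offset is now a constant. The density of $\zeta$ is at most $2/(\sqrt{2\pi}\Sigma_z)$. The integral over $\zeta$ of the Gaussian density of $x_1-x_2$ runs along a straight line and is at most $1/(\sqrt{2\pi}\Sigma_x|\phi|)$. Finally $\langle1/|\phi|\rangle$ is largest for zero mean, where it equals $\sqrt{\pi/2}/\Sigma_\theta$. The product of these factors is $1/(2\pi\Sigma_x\Sigma_\theta\Sigma_z\Sigma_\delta)$.

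For the second limit it is enough to note that the density of $x_1-x_2$ is at most $1/(2\pi\Sigma_x^2)$ and that of $|\phi|^2/4$ is at most $2/\Sigma_\theta^2$.

The first limit is the $1/R$ suppression by the BES, which thus survives both bunch lengthening and monochromatization. If these are used to obtain a Gaussian spectrum equivalent to a spread $\Reff$, then $\ell=2\sqrt\pi\,\Reff\max S$ and
\begin{equation}
\ell_{\rm std}\le\frac{\Reff}{\sqrt\pi\,\bar\eps_\perp\bar\eps_L}\,.
\label{lstd}
\end{equation}
The geometric mean of the two limits, with weights $2/3$ and $1/3$, gives
\begin{equation}
S_{\rm std}(w)\le\frac{2^{-2/3}}{\pi\max(\eps_1,\eps_2)^2}\,.
\label{hot}
\end{equation}
Even if emittance could be moved freely between the planes, the hotter beam alone would limit the rate.

The angular term also displaces the line. For head-on beams without dispersion the luminosity is distributed in $\zeta$ as $e^{-2\zeta^2/\Sigma_z^2}/(\Sigma_x^2+\zeta^2\Sigma_\theta^2)$. Its integral is the usual hourglass formula
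\begin{equation}
\ell=\frac{H(u)}{2\pi\Sigma_x^2}\,,\qquad H(u)=\sqrt\pi\,u\,e^{u^2}{\rm erfc}\,u\,,\qquad u=\frac{\sqrt2\,\Sigma_x}{\Sigma_\theta\Sigma_z}\,.
\label{hour}
\end{equation}
For equal beams the mean of $|\phi|^2/4$ at given $\zeta$ and $r_{12}=0$ is $\sigma_\theta^2/(1+\zeta^2/\beta^{*2})$. Averaging over $\zeta$ we find
\begin{equation}
\langle\sqrt{\hat s}\,\rangle-\sqrt s=-\frac{m_h\sigma_\theta^2}{2}\left[\frac12-u^2+\frac{u^2}{H(u)}\right].
\end{equation}

The Higgs factory of the Muon Accelerator Program (MAP)~\cite{Neuffer} has $\eps_{\perp N}=0.2$~mm, $\eps_{LN}=1.5$~mm, $\beta^*=1.7$~cm, $\sigma_z=6.3$~cm and $R=0.004\%$. These values give $\sigma_\theta=4.46$~mrad, $H=0.36$ and $\ell=500$~cm$^{-2}$. The shift is $-0.78$~MeV, about ten times the best statistical error on $m_h$ projected in Ref.~\cite{GHL}.

\section{Higgs factory with reshaped beams\label{reshaped}}

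\subsection{Focusing on the light front}

The kinematics simplifies in the variables
\begin{equation}
a=x+\tfrac12z\theta\,,\qquad \eta=\delta-\tfrac14|\theta|^2\,.
\label{lf}
\end{equation}
Here $a$ is the position at which the muon meets the central plane of the opposite bunch, and $\eta$ is the relative deviation of its light-front momentum $E+|p_z|$. Eq.~(\ref{kin}) becomes
\begin{equation}
r_{12}=a_1-a_2-\tfrac12(z_2\theta_1-z_1\theta_2)\,,\qquad
w_{12}=\eta_1+\eta_2-\tfrac12\theta_1\cdot\theta_2\,.
\label{kin2}
\end{equation}

The change of variables is canonical, being the flow generated by $z|\theta|^2/4$. Applying the inverse flow to a standard beam therefore gives a beam that is an uncorrelated Gaussian in $(a,\theta,z,\eta)$, with $\sigma_a\sigma_\theta=\eps_\perp$ and $\sigma_z\sigma_\eta=\eps_L$. In this beam the slice $z$ has its waist at a distance $z/2$ beyond the IP, which is a travelling focus. At the same time a muon of slope $\theta$ carries the extra energy $|\theta|^2/4$, which cancels its own angular contribution to $\hat s$.

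The spectrum of two such beams can be computed exactly. We define
\[
g=\tfrac12\sigma_{\theta1}\sigma_{\theta2}\,,\qquad b_1=\tfrac12\sigma_{\theta1}\sigma_{z2}\,,\qquad b_2=\tfrac12\sigma_{\theta2}\sigma_{z1}\,,
\]
and write $\delta_{\rm D}^2(r_{12})=\int d^2\xi\,e^{i\xi\cdot r_{12}}/(2\pi)^2$ in $\widetilde S(k)$. The averages over $a_i$ and $\eta_i$ give $\exp[-(\Sigma_a^2|\xi|^2+\Sigma_\eta^2k^2)/2]$.

For the remaining variables we use $\langle e^{iV^TUV'}\rangle=\det(1+U^TU)^{-1/2}$, valid for independent standard normal vectors $V$ and $V'$. The slopes perpendicular to $\xi$ give $(1+g^2k^2)^{-1/2}$. The parallel slopes, together with $z_1$ and $z_2$, have
\[
U=\begin{pmatrix}-gk&-|\xi|b_1\\ |\xi|b_2&0\end{pmatrix}.
\]
With $p=|\xi|^2$ the result is
\begin{equation}
\widetilde S(k)=\frac{e^{-\Sigma_\eta^2k^2/2}}{4\pi\sqrt{1+g^2k^2}}\int_0^\infty\frac{dp\;e^{-\Sigma_a^2p/2}}{\sqrt{(1+b_1^2p)(1+b_2^2p)+g^2k^2}}\,.
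\label{exact}
\end{equation}

Since $A+g^2k^2\le A(1+g^2k^2)$ for $A\ge1$, it follows that
\begin{equation}
\frac{\widetilde S(k)}{\ell}\ge\frac{e^{-\Sigma_\eta^2k^2/2}}{1+g^2k^2}\ge e^{-\Reff^2k^2}\,,\qquad \Reff^2=\tfrac12\Sigma_\eta^2+g^2\,.
\label{Reff}
\end{equation}
By eq.~(\ref{seff}) the cross section, ISR included, is at least that for a BES equal to $\Reff$. Expanding at $k=0$ shows that the rms spread of the collision energy is also no larger. From $1+b^2p\le e^{b^2p}$ we obtain in addition
\begin{equation}
\ell\ge\frac{1}{2\pi(\Sigma_a^2+b_1^2+b_2^2)}\,.
\label{lsimple}
\end{equation}

The quantities $g$, $b_1$ and $b_2$ each contain one factor from either beam. A large divergence or length of one bunch can therefore be compensated by the other bunch. To exploit this, suppose that both beams have the same ratio $q=\eps_L/\eps_\perp$. We choose a common spot size $\sigma_a$ and set
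\begin{equation}
\sigma_{\theta i}=\frac{\eps_{\perp i}}{\sigma_a}\,,\qquad \sigma_{z1}=\frac{2\sigma_a^2}{\eps_{\perp2}}\,,\qquad \sigma_{z2}=\frac{2\sigma_a^2}{\eps_{\perp1}}\,.
\label{match}
\end{equation}
Then $b_1=b_2=\sigma_a$, $g=\eps_{\perp1}\eps_{\perp2}/2\sigma_a^2$ and $\sigma_{\eta1}=\sigma_{\eta2}=qg$. The resolution $\Reff=g\sqrt{1+q^2}$ is set at will through $\sigma_a$.

Eq.~(\ref{exact}) now gives $\ell=G/4\pi\sigma_a^2$, with $G=\int_0^\infty dp\,e^{-p}/(1+p)=0.5963$. Using $\eps_i=q^{1/3}\eps_{\perp i}$ this reads
\begin{equation}
\ell=\frac{G}{2\pi}\,\frac{q^{2/3}}{\sqrt{1+q^2}}\,\frac{\Reff}{\eps_1\eps_2}\,.
\label{lnew}
\end{equation}
Integrating the first inequality of eq.~(\ref{Reff}) over $k$ we find
\begin{equation}
S(0)\ge\frac{\ell}{2g}\,e^{q^2}{\rm erfc}\,q=\frac{G}{4\pi}\,\frac{q^{2/3}e^{q^2}{\rm erfc}\,q}{\eps_1\eps_2}\,.
\label{Snew}
\end{equation}
For $q=1$ we have $e\,{\rm erfc}\,1=0.4276$, and the coefficient of $1/\eps_1\eps_2$ is $0.02029$.

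\subsection{Trading energy spread for beam size}

A beam with a large BES has $q\gg1$, so it remains to bring $q$ close to one. Linear canonical maps preserve the three eigen-emittances and cannot do this. It can be done by cutting the bunch into pieces and displacing them rigidly, as in an optical image slicer~\cite{Bowen} or in the transverse merging of muon bunches~\cite{Bao}.

Let $n=j/l$ be a ratio of positive integers. Choose units on the three spatial axes in which the rms sizes of the bunch are $(l,l,j^2)$, and divide space into boxes of sides $c\,(l,l,j^2)$. The map $A={\rm diag}(n,n,n^{-2})$ sends each box onto a box of sides $c\,(j,j,l^2)$. Both boxes consist of $j^2l^2$ cubes of side $c$. We translate the cubes of the first box one by one onto those of the second, leaving all momenta unchanged. This map is one-to-one, and it is canonical on each cube.

The preimages of a point under this map and under $A$ lie in the same box. They differ by at most $c$ standard deviations in each coordinate. As $c\to0$ the new density thus converges pointwise to the Gaussian with
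\begin{equation}
\eps_\perp\to n\,\eps_\perp\,,\qquad \eps_L\to\eps_L/n^2\,,\qquad q\to q/n^3\,,
\end{equation}
and with the same $\eps$. For $c\le1$ it is bounded by a fixed multiple of a Gaussian with doubled variances. By dominated convergence $S(w)$, $\ell$ and $N_h$ tend to their Gaussian values.

We can therefore bring $q$ arbitrarily close to any chosen value in each beam, and then apply eqs.~(\ref{lf}) and (\ref{match}). Since $0.02029>0.0202$, eq.~(\ref{Snew}) proves the lower limit in eq.~(\ref{main}) with slices of finite size.

For identical beams the gain over the limit (\ref{std}) is at least $0.50\,(\eps_L/\eps_\perp)^{1/3}$, in terms of the delivered emittances, and it grows as $R^{1/3}$. For $\eps_1\ll\eps_2$ the gain over the limit (\ref{hot}) is at least $0.10\,\eps_2/\eps_1$, even when the standard scheme is allowed the same slicing.

\subsection{The largest possible rate}

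We now prove the upper limit in eq.~(\ref{main}). We assume only that each $f_i$ is obtained from the delivered Gaussian by a map that preserves phase-space volume. This covers all linear and nonlinear optics, RF manipulations and slicing. Removing muons by collimation can only lower $N_h$.

We denote by $f^*$ the symmetric decreasing rearrangement of $f$, that is, the radial decreasing function whose level sets have the same volumes. Our assumption means that
\begin{equation}
f_i^*(P)=(2\pi\eps_i)^{-3}e^{-|P|^2/2\eps_i}\,,\qquad P\in\mathbb R^6\,.
\label{star}
\end{equation}
In particular $\|f_i\|_{3/2}=\frac49(2\pi\eps_i)^{-1}$.

We shall use Riesz's rearrangement inequality (Ref.~\cite{LL}, Theorem~3.7). It states that for non-negative functions on $\mathbb R^d$ the integral $\int F_0(P_0)F_1(P_1)F_2(P_0+P_1)$ does not decrease when each $F_j$ is replaced by $F_j^*$. A linear change of $P_0$ and $P_1$ gives, for invertible matrices $M_0$ and $M_1$,
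\begin{multline}
\int dP_0dP_1\,F_0(P_0)F_1(P_1)F_2(M_0P_0+M_1P_1)\\
\le\int dP_0dP_1\,F_0^*(P_0)F_1^*(P_1)F_2^*\big(|\det M_0|^{1/d}P_0+|\det M_1|^{1/d}P_1\big)\,.
\label{riesz}
\end{multline}

\subsubsection{Reduction to a single integral}

We group the variables as $X=(\theta,z)$ and $Y=(a,\eta)$, and define
\[
Q_XX'=\tfrac12\,(z'\theta-z\theta',\;\theta\cdot\theta')\,.
\]
The $3\times3$ matrix $Q_X$ is linear in $X$ and has $|\det Q_X|=|\theta|^2|z|/8$. By eq.~(\ref{kin2}) the delta functions in eq.~(\ref{S}) set $Y_1=(a_2,w-\eta_2)+Q_{X_1}X_2$. H\"older's inequality then gives
\begin{equation}
S(w)\le\|f_2\|_{3/2}\,\|Tf_1\|_3\,,\qquad Tf(X',Y')=\int dX\,f(X,Y'+Q_XX')\,.
\label{holder}
\end{equation}

We write $f=f_1$ and expand $(Tf)^3$ as an integral over three points $X_0,X_1,X_2$, which from here on all belong to the first beam. At fixed $X_j$ we change variables from $(X',Y')$ to $Y_j=Y'+Q_{X_j}X'$, with $j=0,1$. This produces a factor $1/|\det Q_{X_1-X_0}|$. The third argument becomes
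\[
Y_2=(1-K)Y_0+KY_1\,,\qquad K=Q_{X_2-X_0}Q_{X_1-X_0}^{-1}\,,\qquad 1-K=Q_{X_1-X_2}Q_{X_1-X_0}^{-1}\,.
\]

Next we regard the slopes as complex numbers and parametrize the third point by
\[
\theta_2=(1-\tau)\theta_0+\tau\theta_1\,,\qquad z_2=(1-t)z_0+tz_1\,,\qquad \tau\in\mathbb C\,,\quad t\in\mathbb R\,.
\]
Then $dX_2=8\,|\det Q_{X_1-X_0}|\,d^2\tau\,dt$, and the determinant cancels. With $P_j=(X_j,Y_j)$ we obtain the identity
\begin{equation}
\|Tf\|_3^3=8\int d^2\tau\,dt\;I(\tau,t)\,,\qquad I=\int dP_0dP_1\,f(P_0)f(P_1)f(P_2)\,.
\label{drury}
\end{equation}

The matrix $K$ depends on $X_0$ and $X_1$, but the two determinants that we need do not:
\[
|\det(1-K)|=|1-\tau|^2|1-t|\equiv d_0\,,\qquad |\det K|=|\tau|^2|t|\equiv d_1\,.
\]
We apply eq.~(\ref{riesz}) with $d=3$ to the integral over $Y_0$ and $Y_1$. This replaces $f$ by its rearrangement in $Y$ at fixed $X$, which has the same $f^*$, and it replaces $Y_2$ by $d_0^{1/3}Y_0+d_1^{1/3}Y_1$.

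Now $P_2$ is a linear combination of $P_0$ and $P_1$, with constant matrices whose determinants have moduli $d_0^2$ and $d_1^2$. A second application of eq.~(\ref{riesz}), with $d=6$, leaves a Gaussian integral:
\[
I\le\int dP_0dP_1\,f^*(P_0)f^*(P_1)f^*\big(d_0^{1/3}P_0+d_1^{1/3}P_1\big)=\frac{(2\pi\eps_1)^{-3}}{\big(1+d_0^{2/3}+d_1^{2/3}\big)^3}\,.
\]
Together with eqs.~(\ref{holder}) and (\ref{drury}) this gives
\begin{equation}
S(w)\le\frac{2\,\Lambda^{1/3}}{9\pi^2\,\eps_1\eps_2}\,,\qquad
\Lambda=\int\frac{d^2\tau\,dt}{\big(1+d_0^{2/3}+d_1^{2/3}\big)^3}\,.
\label{Lambda}
\end{equation}

\subsubsection{The numerical constant}

To bound $\Lambda$ we use the Mellin-Barnes representation
\[
\big(1+d_0^{2/3}+d_1^{2/3}\big)^{-3}=\frac12\int\frac{dy_0dy_1}{(2\pi)^2}\,\Gamma(\nu_0)\Gamma(\nu_1)\Gamma(\nu_2)\,d_0^{\alpha_0-1}d_1^{\alpha_1-1}\,,
\]
where $\nu_j=1+iy_j$, $y_0+y_1+y_2=0$ and $\alpha_j=1-2\nu_j/3$. We have $\sum_j\alpha_j=1$ and ${\rm Re}\,\alpha_j=1/3$, so all the integrals converge absolutely. Those over $\tau$ and $t$ are the cases $d=2$ and $d=1$ of the beta integral
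\[
\int d^d\tau\,|e-\tau|^{d(\alpha_0-1)}|\tau|^{d(\alpha_1-1)}=\pi^{d/2}\prod_{j=0}^2\frac{\Gamma(d\alpha_j/2)}{\Gamma(d(1-\alpha_j)/2)}\,,\qquad |e|=1\,.
\]
It follows that
\begin{equation}
\Lambda=\frac{\pi^{3/2}}{2}\int\frac{dy_0dy_1}{(2\pi)^2}\prod_{j=0}^2\Phi(\nu_j)\,,\qquad
\Phi(\nu)=\frac{\Gamma(\nu)\,\Gamma(1-\frac{2\nu}3)\,\Gamma(\frac12-\frac\nu3)}{\Gamma(\frac{2\nu}3)\,\Gamma(\frac\nu3)}\,.
\label{MB}
\end{equation}

Let $u=y^2$ and $C_r=1+u/r^2$. The product formula $|\Gamma(r)/\Gamma(r+iy)|^2=\prod_{m\ge0}C_{r+m}$ gives
\[
\left|\frac{\Phi(1)}{\Phi(1+iy)}\right|^2=\prod_{m\ge0}\frac{C_{3m+1/2}^2\,C_{3m+2}^2\,C_{3m+3}}{C_{3m+1}\,C_{3m+5/2}}\,.
\]
Since $C_r$ decreases with $r$, the $m$-th factor is at least $C_{3m+1/2}C_{3m+2}C_{3m+3}\ge1$. For $m=1$ this is at least $1+u/7$, and $C_3\,(1+u/7)\ge1+u/4$. Keeping the factors $m=0$ and $m=1$ we find
\[
\left|\frac{\Phi(1)}{\Phi(1+iy)}\right|^2\ge\frac{(1+4u)^2(1+u/4)^3}{(1+u)(1+4u/25)}\ge\Big(1+\frac{7u}2\Big)^2 .
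\]
To check the last step we clear the denominator. The difference of the two sides is
\[
0.59\,u+u^2\,(1.6575-1.814375\,u+1.165\,u^2)+0.25\,u^5\,,
\]
and the quadratic in brackets has no real zero.

We insert $|\Phi(1+iy)|\le\Phi(1)/(1+7y^2/2)$ in eq.~(\ref{MB}). The convolution of the three Lorentzians equals $2\pi^2/21$, and $\Phi(1)=\Gamma(\frac16)/\Gamma(\frac23)=4.1107$. Hence
\begin{equation}
\Lambda\le\frac{\pi^{3/2}\,\Phi(1)^3}{84}<4.61\,,\qquad \frac{2\Lambda^{1/3}}{9\pi^2}<0.0375\,,
\end{equation}
which completes the proof of eq.~(\ref{main}).

The result also limits the number of Higgs bosons. The area of the narrow resonance is $\int dw\,\sigma=4\pi^2\Gamma_{\mu\mu}/m_h^3$, and it is not changed by convolution with the normalized ISR distribution. In the Standard Model $\Gamma_{\mu\mu}=m_hm_\mu^2/8\pi v^2$ at leading order, with $v=246$~GeV. Eq.~(\ref{Nh}) then gives, for each crossing and for any optics,
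\begin{equation}
N_h\le0.0148\;\frac{N_1N_2}{v^2\,\eps_{N1}\eps_{N2}}\,.
\label{ceiling}
\end{equation}

\subsection{Numerical results on the luminosity at the pole}

In Table~\ref{tab} we compare the two schemes at $\Reff=0.003\%$, the resolution used in Refs.~\cite{FG,dBGL}. All the entries for the new scheme have $\seff\ge22$~pb. The standard entries are upper limits over all values of $\beta^*$, so the comparison is conservative.

\begin{table}[t]
\centering
\small
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Beams, $(\eps_{\perp N},\eps_{LN})$ in mm & Slicing & $\sigma_\theta$ (mrad) & $\ell_{\rm std}$, at most & $\ell$ & Ratio\\ \hline
Higgs factory, $(0.2,\,1.5)$ & $q=1$ & 6.5 & 494 & 459 & 0.93\\ \hline
Multi-TeV, $(0.025,\,70)$ & $q=1$ & 6.5 & 85 & 567 & 6.7\\
 & $q=2.8$ & 4.5 & 85 & 536 & 6.3\\ \hline
Cold $\mu^+$, $(0.004,\,0.03)$, & none & 4.5 & 1900 & 2540 & 1.3\\
on $\mu^-$, $(0.2,\,1.5)$ & $q=1$ & 46 & 1900 & 22900 & 12\\ \hline
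\end{tabular}
\caption{Luminosity per muon pair and per crossing, in cm$^{-2}$, at $\Reff=0.003\%$. The standard values follow from eq.~(\ref{lstd}). The new ones follow from eq.~(\ref{lnew}) in the limit of fine slicing, except for the fourth row, which uses eq.~(\ref{lsimple}). The divergence shown is the larger of the two.\label{tab}}
\end{table}

The first row refers to the beams cooled specifically for the MAP Higgs factory. Their emittances are already nearly balanced, and our scheme does not exceed the standard limit. Here the new information is eq.~(\ref{ceiling}), which allows at most $6.2\times10^{-32}$ Higgs bosons per pair and crossing, against $\ell\seff=9.4\times10^{-33}$ in the MAP design. No optics can therefore raise the design yield of $13\,500$ Higgs bosons in $10^7$~s~\cite{Delahaye} by as much as a factor of seven, at the same intensities and number of crossings.

The next two rows use the emittances foreseen for a multi-TeV collider~\cite{Neuffer,MuCol}. At 62.5~GeV they correspond to $R=0.1\%$ in a bunch 12~cm long, the spread for which Ref.~\cite{FG} finds almost no signal. Slicing with $n=10$ gives $q=2.8$, and eq.~(\ref{match}) then requires $\beta^*=2.1$~cm and $\sigma_z=4.2$~cm. The divergence is essentially that of the MAP design. These beams give a resolved line with $\seff\ge22$~pb, and about 25\% more Higgs bosons per muon pair than the MAP Higgs factory.

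The last two rows are motivated by muonium-based sources, which cool only positive muons and aim at $\eps_{\perp N}=4~\mu$m~\cite{Hamada}. The value $\eps_{LN}=0.03$~mm is our assumption. In the fourth row the $\mu^-$ beam keeps its MAP parameters, the $\mu^+$ beam has $\beta^*=3.15$~cm and $\sigma_z=4$~mm, and only the light-front focus is added. The two spot sizes are $75.8$ and $14.6~\mu$m, and the $b_i$ are $14.6$ and $8.9~\mu$m. With fixed waists and the same $\mu^-$ beam, eq.~(\ref{hour}) allows at most $1280$~cm$^{-2}$, even for a $\mu^+$ beam of zero emittance. The new focus doubles this value, and the yield per pair is about six times that of MAP.

The fifth row shows the full $1/\eps_1\eps_2$ law, at a divergence well beyond present designs. The $\mu^-$ beam then has an energy spread $\sigma_\theta^2/2\simeq0.1\%$ at the IP itself, while the collisions still have $\Reff=0.003\%$.

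\subsection{Outlook on the machine requirements}

We have specified canonical maps and have not designed a lattice. The slicing would be done once, before injection, and a real device would have a limited number of slices and some losses on its septa. The light-front focus must be applied before the IP and undone after it on every turn.

Beam-beam forces have been neglected in both limits of eq.~(\ref{main}). For equal spot sizes their strength on beam $i$ is measured by $N_jr_\mu/4\pi\eps_{\perp Ni}$, where $r_\mu$ is the classical muon radius. In the third row of Table~\ref{tab}, with $2\times10^{12}$ muons per bunch, slicing lowers this parameter from $0.09$ to $0.009$, so the approximation improves. With a cold $\mu^+$ beam the forces are stronger. In the fifth row the parameter would be about $0.55$ for $4\times10^{12}$ negative muons, so that entry applies only at lower intensity. The usable intensities in both cold-beam rows require a tracking study, which we have not performed.

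\section{Conclusions\label{conclusions}}

The energy spread of the delivered beams does not by itself decide whether a muon collider can work as a resonant Higgs factory. The relevant quantity is the product of the six-dimensional emittances, which fixes the largest attainable luminosity per unit collision energy to within a factor 1.9.

Slicing followed by a light-front focus reaches this range at any chosen resolution. It turns the $1/R$ suppression of the standard scheme into $R^{-2/3}$, and the upper limit shows that this power is the best possible. Under our assumptions the beams of a multi-TeV collider can then give as many Higgs bosons per muon pair as those of a dedicated Higgs factory, and cooling a single beam keeps increasing the rate. For the dedicated beams, an order of magnitude in yield cannot come from optics alone: it requires more muons, more crossings or more cooling.

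\end{document}
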